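# A Direct Converse for the Broadcast Channel with Two Deterministic Channel State Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and El Gamal found the capacity region of the broadcast channel in which each receiver observes one of two fixed functions of the input, chosen at random, and knows which one it observes. Their converse evaluates the UV outer bound along every supporting line. This paper gives a converse that needs only Fano's inequality and basic properties of entropy. The two states are coupled to agree as often as possible, and every achievable rate pair is then shown to obey three linear inequalities. These inequalities describe the capacity region with no auxiliary random variables and no convex hull.

## I. Introduction

Let $f_1$ and $f_2$ be functions on a finite input alphabet $\mathcal X$. The *broadcast channel with two deterministic channel states* (BC-TDCS) of Kim and El Gamal [1] has input $X$, state $S=(S_1,S_2)\in\{1,2\}^2$, and outputs

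$$
Y_j=\begin{cases} f_1(X) & \text{if } S_j=1,\\ f_2(X) & \text{if } S_j=2,\end{cases}\qquad j=1,2.
$$

The state is i.i.d. over time, with $\mathsf P\{S_j=1\}=p_j$ and $\bar p_j=1-p_j$. Its two components may be dependent. Inside entropies and mutual informations, $f_k$ stands for $f_k(X)$.

**Example 1** (Blackwell channel with state; see [1]). Here $\mathcal X=\{0,1,2\}$, and $(f_1,f_2)$ maps these three inputs to $(0,0)$, $(1,1)$, and $(1,0)$, respectively.

The sender, who does not see the states, maps independent uniform messages $M_1$ and $M_2$ of rates $R_1,R_2\ge0$ to a codeword $X^n$. Receiver $j$ estimates $M_j$ from $(Y_j^n,S_j^n)$. A rate pair is achievable if both error probabilities can be made to vanish as $n\to\infty$. The capacity region $\mathscr C$ is the closure of the set of such pairs.

It was shown in [1] that Marton coding [3] attains $\mathscr C$. The converse there, and in the expanded version [2], starts from the UV outer bound [4], whose proof rests on the Csiszár sum identity. It then maximizes $R_1+\lambda R_2$ over the auxiliary random variables for every $\lambda\ge0$, in four ranges of $\lambda$, and ends with a lemma on supporting hyperplanes.

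The tools we use instead have been applied to other channels. Sato [5] bounded the sum rate by letting the receivers cooperate under a chosen joint law with the given marginals, and our sum-rate bound is an instance of his. The state coupling we choose appears in [2], where it serves to show that degraded components yield a degraded channel. Lemma 2 below is a variant of the entropy leakage lemma that Vahid, Maddah-Ali, Avestimehr, and Zhu [6] combine with a state coupling for the binary fading interference channel. Its proof is the chain-rule argument behind Shearer's inequality [7]. Ratios of state probabilities arise as boundary slopes in the work of Tse and Yates [8] on layered erasure channels. Our two slopes are breakpoints of $\lambda$ in [1], and the case $n=1$ of Lemma 2 is implicit there.

In this paper we reprove the theorem of [1] for all $f_1,f_2,p_1,p_2$. The main idea is to consider the symbols that both receivers observe under the coupling. They carry a fixed fraction of each receiver's output entropy, and this yields two weighted sum-rate bounds. Together with Sato's bound, they cut out a polygon that Marton coding and time sharing achieve. The argument simplifies the earlier one in three ways:

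- It uses no general outer bound and no sum identity.
- It optimizes nothing. Three inequalities with a common input pmf replace the continuum of supporting lines.
- It gives the region in a form that directly extends the Marton–Pinsker formula [9], [10] for deterministic broadcast channels. To our knowledge, this form is new.

The only coding theorem we quote is Marton's inner bound, which gives achievability exactly as in [1].

## II. Capacity Region of the BC-TDCS

Label the receivers so that $p_1\ge p_2$. In single-letter expressions, $S$ is independent of the input and of any auxiliary random variables.

**Theorem 1** (Kim and El Gamal [1]). Let $\mathscr R$ be the convex hull of the rate pairs that satisfy

$$
\begin{aligned}
R_1&\le I(U_1;Y_1|S),\\
R_2&\le I(U_2;Y_2|S),\\
R_1+R_2&\le I(U_1;Y_1|S)+I(U_2;Y_2|S)-I(U_1;U_2)
\end{aligned}\tag{1}
$$

for some $p(x)$, with $(U_1,U_2)$ equal to $(f_1,f_2)$, $(X,\emptyset)$, or $(\emptyset,X)$. Then $\mathscr C=\mathscr R$.

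Marton's inner bound [3] states that, for a discrete memoryless broadcast channel $p(v_1,v_2|x)$ and any pmf $p(u_1,u_2,x)$ on finite sets, the capacity region contains all rate pairs with $R_j\le I(U_j;V_j)$ for $j=1,2$ and $R_1+R_2\le I(U_1;V_1)+I(U_2;V_2)-I(U_1;U_2)$. Take $V_j=(Y_j,S_j)$. Then

$$
I(U_j;V_j)=p_jI(U_j;f_1)+\bar p_jI(U_j;f_2)=I(U_j;Y_j|S),
$$

so Marton's bound and time sharing give $\mathscr R\subseteq\mathscr C$.

The last display shows that $\mathscr R$ depends on the pmf of $S$ only through $p_1$ and $p_2$. The same is true of each receiver's error probability under any code, and hence of $\mathscr C$. We may therefore assume from now on that

$$
S=\begin{cases}(1,1)&\text{with probability } p_2,\\ (1,2)&\text{with probability } p_1-p_2,\\ (2,2)&\text{with probability } \bar p_1.\end{cases}\tag{2}
$$

Define $\alpha=\bar p_1/\bar p_2$ and $\beta=p_2/p_1$, reading $0/0$ as $1$. In all cases $\alpha,\beta\in[0,1]$, $\alpha\bar p_2=\bar p_1$, and $\beta p_1=p_2$.

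Exchanging the two receivers and also the two functions replaces $(p_1,p_2)$ by $(\bar p_2,\bar p_1)$, preserves the form of (2), and exchanges $\alpha$ with $\beta$. This is the symmetry invoked below.

We prove Theorem 1 together with a second description of the region.

**Proposition 1.** Let $\mathscr R^*$ be the set of rate pairs that satisfy

$$
R_1+\alpha R_2\le H(Y_1|S),\tag{3}
$$

$$
\beta R_1+R_2\le H(Y_2|S),\tag{4}
$$

$$
R_1+R_2\le H(Y_1,Y_2|S)\tag{5}
$$

for some $p(x)$, where $S$ has the pmf (2). Then $\mathscr C=\mathscr R^*$.

We already have $\mathscr R\subseteq\mathscr C$, and Section III proves $\mathscr C\subseteq\mathscr R^*$. The next lemma closes the cycle, which establishes both the theorem and the proposition.

**Lemma 1.** $\mathscr R^*\subseteq\mathscr R$.

*Proof.* Let $(R_1,R_2)$ satisfy (3)–(5) for a pmf $p(x)$, and put

$$
a=p_1H(f_1|f_2),\qquad b=\bar p_2H(f_2|f_1),\qquad c=I(f_1;f_2).
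$$

Averaging over the three states in (2) gives

$$
H(Y_1|S)=a+\alpha b+c,\qquad H(Y_2|S)=\beta a+b+c,\qquad H(Y_1,Y_2|S)=a+b+c.
$$

In the same way, (1) with $(U_1,U_2)=(f_1,f_2)$ becomes

$$
R_1\le a+c,\qquad R_2\le b+c,\qquad R_1+R_2\le a+b+c.\tag{6}
$$

If $R_1\ge a$ and $R_2\ge b$, then (5) implies all of (6), so the pair is in $\mathscr R$.

Otherwise, by symmetry, suppose that $R_2<b$. By (3), the pair lies in the trapezoid with vertices

$$
(0,0),\quad (0,b),\quad (a+c,\,b),\quad (a+\alpha b+c,\,0).
$$

The first three satisfy (6). The fourth is $(H(Y_1|S),0)$, which satisfies (1) with $(U_1,U_2)=(X,\emptyset)$. Since $\mathscr R$ is convex, it contains the trapezoid. ∎

For $(p_1,p_2)=(1,0)$ we have $\alpha=\beta=0$, and (3)–(5) reduce to the Marton–Pinsker inequalities $R_1\le H(f_1)$, $R_2\le H(f_2)$, $R_1+R_2\le H(f_1,f_2)$. For $p_1=p_2$, the three inequalities coincide and describe time division.

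**Example 1 (continued).** Let $h$ be the binary entropy function. By Proposition 1, the capacity region is the union, over input pmfs $(t_0,t_1,t_2)$, of the polygons

$$
\begin{aligned}
R_1+\alpha R_2&\le p_1h(t_0)+\bar p_1h(t_1),\\
\beta R_1+R_2&\le p_2h(t_0)+\bar p_2h(t_1),\\
R_1+R_2&\le p_2h(t_0)+(p_1-p_2)H(t_0,t_1,t_2)+\bar p_1h(t_1).
\end{aligned}
$$

## III. Proof of the Converse

We begin by comparing the entropies of the two output sequences.

**Lemma 2.** If $M$ is discrete and $(M,X^n)$ is independent of $S^n$, then

$$
\alpha H(Y_2^n|M,S^n)\le H(Y_1^n|M,S^n).
$$

*Proof.* Let $Z_i$ be the common output $Y_{1i}=Y_{2i}$ when $S_{1i}=S_{2i}$, and a fixed erasure symbol otherwise. Given the states, $Z_i$ is a function of $Y_{1i}$ and also a function of $Y_{2i}$.

Let $W_i$ consist of $M$, $Z^{i-1}$, and the states at all times other than $i$. The state at time $i$ is independent of $(W_i,X_i)$. Averaging over it with (2) gives

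$$
\begin{aligned}
H(Y_{2i}|M,Z^{i-1},S^n)&=p_2H(f_1(X_i)|W_i)+\bar p_2H(f_2(X_i)|W_i),\\
H(Z_i|M,Z^{i-1},S^n)&=p_2H(f_1(X_i)|W_i)+\bar p_1H(f_2(X_i)|W_i).
\end{aligned}
$$

Since $\alpha\le1$ and $\alpha\bar p_2=\bar p_1$, the second line is at least $\alpha$ times the first. Hence

$$
\begin{aligned}
\alpha H(Y_2^n|M,S^n)&\overset{(a)}{\le}\alpha\sum_{i=1}^nH(Y_{2i}|M,Z^{i-1},S^n)\\
&\le\sum_{i=1}^nH(Z_i|M,Z^{i-1},S^n)\\
&=H(Z^n|M,S^n)\overset{(b)}{\le}H(Y_1^n|M,S^n).
\end{aligned}
$$

Step $(a)$ uses the chain rule and the fact that $Z^{i-1}$ is a function of $(Y_2^{i-1},S^n)$. Step $(b)$ holds because $Z^n$ is a function of $(Y_1^n,S^n)$. ∎

Now take a sequence of codes that achieves $(R_1,R_2)$. By Fano's inequality, $H(M_j|Y_j^n,S^n)=o(n)$ for $j=1,2$. Since $M_1$, $M_2$, and $S^n$ are independent,

$$
\begin{aligned}
nR_1&\le I(M_1;Y_1^n|S^n)+o(n)=H(Y_1^n|S^n)-H(Y_1^n|M_1,S^n)+o(n),\\
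nR_2&\le I(M_2;Y_2^n|M_1,S^n)+o(n)\le H(Y_2^n|M_1,S^n)+o(n).
\end{aligned}
$$

Add $\alpha$ times the second line to the first and apply Lemma 2 with $M=M_1$. This gives the first of the bounds

$$
\begin{aligned}
n(R_1+\alpha R_2)&\le H(Y_1^n|S^n)+o(n),\\
n(\beta R_1+R_2)&\le H(Y_2^n|S^n)+o(n),\\
n(R_1+R_2)&\le H(Y_1^n,Y_2^n|S^n)+o(n).
\end{aligned}\tag{7}
$$

The second follows by symmetry. The third holds because $H(M_1,M_2|Y_1^n,Y_2^n,S^n)=o(n)$.

Let $X$ have the average of the pmfs of $X_1,\dots,X_n$. For $T$ equal to $Y_1$, $Y_2$, or $(Y_1,Y_2)$, subadditivity and concavity of entropy give

$$
H(T^n|S^n)\le\sum_{i=1}^nH(T_i|S_{1i},S_{2i})\le nH(T|S).
$$

Thus (7) yields (3)–(5), up to $o(1)$, with the same input pmf in all three. The set of pmfs on $\mathcal X$ is compact and entropy is continuous, so (3)–(5) hold exactly at a limit point of these pmfs. The same compactness shows that $\mathscr R^*$ is closed. Therefore $\mathscr C\subseteq\mathscr R^*$, which proves Theorem 1 and Proposition 1. ∎

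## IV. Conclusion

Once the states are coupled as in (2), the converse for the BC-TDCS reduces to the cooperative sum-rate bound and one entropy comparison, applied once to each receiver. The resulting three inequalities describe the whole capacity region. We have treated private messages, as in [1]. Kim and El Gamal later added a common message [2], and it would be interesting to know whether that extension has an equally direct proof.

## References

[1] H. Kim and A. El Gamal, "Capacity region of the broadcast channel with two deterministic channel state components," in *Proc. IEEE Int. Symp. Inf. Theory*, 2014. arXiv:1401.6738.

[2] H. Kim and A. El Gamal, "Capacity theorems for broadcast channels with two channel state components known at the receivers," arXiv:1509.04335, 2015.

[3] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 3, pp. 306–311, 1979.

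[4] C. Nair and A. El Gamal, "An outer bound to the capacity region of the broadcast channel," in *Proc. IEEE Int. Symp. Inf. Theory*, 2006, pp. 2205–2209.

[5] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, pp. 374–377, 1978.

[6] A. Vahid, M. A. Maddah-Ali, A. S. Avestimehr, and Y. Zhu, "Binary fading interference channel with no CSIT," arXiv:1405.0203.

[7] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, vol. 43, no. 1, pp. 23–37, 1986.

[8] D. Tse and R. Yates, "Fading broadcast channels with state information at the receivers," *IEEE Trans. Inf. Theory*, vol. 58, no. 6, pp. 3453–3471, 2012.

[9] K. Marton, "The capacity region of deterministic broadcast channels," in *Trans. Int. Symp. Inf. Theory*, 1977.

[10] M. S. Pinsker, "Capacity of noiseless broadcast channels," *Probl. Peredachi Inf.*, vol. 14, no. 2, pp. 28–34, 1978.
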